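\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm}

\DeclareMathOperator\id{id}
\DeclareMathOperator\Lin{Lin}

\newtheorem{theorem}{Theorem}

\newcommand\de{{\rm d}}
\newcommand\e{\varepsilon}
\newcommand\p{\partial}
\newcommand\ox{\otimes}
\newcommand\tr{{\rm t}}
\newcommand\dC{{\mathbf C}}
\newcommand\cH{{\cal H}}
\newcommand\cX{{\cal X}}

\begin{document}

\title{A Short Proof of Hermisson's Theorem on Covariant Differential
Calculi on Quantum Homogeneous Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\small {\bf Abstract.} Hermisson's construction of free, inner, covariant
differential calculi on a left coideal subalgebra of a coquasitriangular
Hopf algebra $\cH$ is given a short proof under the original hypotheses.
One-forms are realized as rows with entries in $\cH$. The differential is
then the commutator with a constant row, the coaction is the
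comultiplication, and the partial derivatives are read off from a change of
basis. No classification theorem is used and no coaction has to be
constructed.

}

\section{Introduction}

Woronowicz's notion of a covariant differential calculus (cf.~\cite{Wo})
makes sense on any quantum homogeneous space $\cX\subset\cH$, but the
one-forms need not form a free module there. Hermisson (\cite{Her} Thm.~3)
showed how a universal $r$-form on $\cH$ yields inner calculi which are free
on the differentials of prescribed elements of $\cX$. His method has been
applied to Podle\'s' sphere and to the quantum Euclidean spheres
(cf.~\cite{HK,Her2,We}).

We know of two proofs, both in \cite{Her}. The first rests on a
classification of calculi by right coideals of the restricted dual of $\cX$
and obtains innerness by a separate calculation. The second, modelled on
\cite{J} and given in outline, equips a free $\cX$-module with a right action
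and a coaction, which must be shown to be compatible. The two have one step
in common: the inversion, over $\cX$, of a certain matrix. We show that
little more than this step is needed if the one-forms are placed in $\cH^M$
instead of $\cX^M$.

Section \ref{facts} fixes the terminology. Section \ref{main} contains the
theorem and its proof, followed by the sources of the ingredients, a
comparison with the earlier proofs and an example.

\section{Definitions and standard facts}
\label{facts}

Algebras, subalgebras and homomorphisms are unital and defined over $\dC$.
Throughout, $\cH$ is a Hopf algebra with comultiplication
$\Delta(h)=h_{(1)}\ox h_{(2)}$, counit $\e$ and antipode $S$. Repeated indices
are summed over, and $u^\tr$ is the transpose of a matrix $u$.

Let $\cX\subset\cH$ be a left coideal subalgebra, i.~e.\ a subalgebra with
$\Delta(\cX)\subset\cH\ox\cX$. A first order differential calculus on $\cX$
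consists of an $\cX$-bimodule $\Gamma$ and a linear map $\de:\cX\to\Gamma$
such that $\de(a\,c)=\de a\cdot c+a\,\de c$ and the elements $a\,\de c$ span
$\Gamma$. It is covariant if there is a linear map $\Gamma\to\cH\ox\Gamma$
with
\begin{equation}
\label{cov}
a\,\de c\mapsto a_{(1)}\,c_{(1)}\ox a_{(2)}\,\de c_{(2)},
\qquad a,\,c\in\cX.
\end{equation}
An isomorphism of calculi is a bimodule isomorphism which intertwines the
differentials.

We assume that $\cH$ is coquasitriangular. Thus a linear form $r$ on
$\cH\ox\cH$ is given such that, for $f,\,g,\,h\in\cH$,
\begin{gather}
\label{comm}
r(g_{(1)}\ox h_{(1)})\,g_{(2)}\,h_{(2)}
= h_{(1)}\,g_{(1)}\,r(g_{(2)}\ox h_{(2)}), \\
\label{mult}
r(f\ox g\,h)=r(f_{(1)}\ox h)\,r(f_{(2)}\ox g),
\qquad r(f\ox 1)=\e(f), \\
\notag
r(f\,g\ox h)=r(f\ox h_{(1)})\,r(g\ox h_{(2)}),
\qquad r(1\ox h)=\e(h).
\end{gather}
The antipode of a coquasitriangular Hopf algebra is bijective (cf.~\cite{KS}
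Sect.~10.1). This textbook fact, which both proofs in \cite{Her} also use, is
the only result we quote.

A square matrix $u=(u^i_j)$ over $\cH$, with row index $i$, is a
corepresentation if $\Delta(u^i_j)=u^i_k\ox u^k_j$ and
$\e(u^i_j)=\delta_{ij}$. By the coalgebra axioms this holds whenever
$\Delta(x^i)=u^i_j\ox x^j$ for linearly independent $x^i\in\cH$. For every
corepresentation $u$,
\begin{equation}
\label{inv}
\mbox{$u$ and $u^\tr$ are invertible over $\cH$.}
\end{equation}
Indeed, the antipode axiom says $u\,S(u)=1=S(u)\,u$, with $S$ applied to each
entry. The antiautomorphism $S^{-1}$ turns this into
$u^\tr\,S^{-1}(u)^\tr=1=S^{-1}(u)^\tr\,u^\tr$.

\begin{proof}[Remark]
A reader who prefers to quote nothing can obtain the invertibility of $u^\tr$
from the following matrix form of the usual argument, which goes back to
Drinfeld. Put $F^i_j=r(u^i_l\ox S(u^l_j))$. Equation \eqref{comm} for
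$g\ox h=u^i_l\ox S(u^l_j)$ reads $F^\tr=S(u)^\tr\,F^\tr\,u^\tr$. Here
$S(u)^\tr$ is a corepresentation, with inverse $S^2(u)^\tr$, so it suffices
to invert the complex matrix $F$. Multiplying by $S^2(u)^\tr$ gives
$F^i_n\,S^2(u^n_j)=u^i_m\,F^m_j$, and hence by \eqref{mult}
\[
F^i_n\,r(S^2(u^n_j)\ox u^j_k)=r(u^i_m\ox u^j_k)\,F^m_j
=r(u^i_l\ox S(u^l_j)\,u^j_k)=\delta_{ik}. \qedhere
\]
\end{proof}

\section{Construction}
\label{main}

The hypothesis imposed on $\cX$ in \cite{Her} is the following:
\begin{equation}
\label{prop}
\mbox{If a square matrix over $\cX$ is invertible over $\cH$, its inverse has
entries in $\cX$.}
\end{equation}

\begin{theorem}[Hermisson]
\label{thm}
Let $\cX$ be a left coideal subalgebra of a coquasitriangular Hopf algebra
$\cH$, and assume \eqref{prop}. Suppose given elements $e^i,\,b^i\in\cX$,
$i=1,\,\dots,\,M$, and an algebra homomorphism $\nu:\cX\to\cX$ with
\[
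\Delta(e^i)=\pi^i_j\ox e^j,\qquad \Delta(b^i)=\psi^i_j\ox b^j,\qquad
\Delta\circ\nu=(\id\ox\,\nu)\circ\Delta.
\]
Put $\chi^i(a)=r(b^i\ox\nu(a))-\e(b^i)\,\e(a)$ and $\chi^{ij}=\chi^i(e^j)$.
If the matrix $\chi=(\chi^{ij})$ is invertible, then up to isomorphism $\cX$
has exactly one covariant first order differential calculus $(\Gamma,\,\de)$
for which $\de e^1,\,\dots,\,\de e^M$ is a basis of the left $\cX$-module
$\Gamma$ and
\[
\de a=\p_i(a)\,\de e^i,\qquad
\p_i(a)=a_{(1)}\,\chi^k(a_{(2)})\,(\chi^{-1})_{jk}\,S(\pi^j_i)\in\cX.
\]
This calculus is inner: $\de a=\omega\cdot a-a\,\omega$, where
\[
\omega=\omega_i\,\de e^i,\qquad
\omega_i=\e(b^k)\,(\chi^{-1})_{jk}\,S(\pi^j_i)\in\cX.
\]
\end{theorem}

\begin{proof}
Since $\chi^{ij}$ is linear in $b^i$ and in $e^j$, and $\chi$ is invertible,
both families are linearly independent. So $\pi$ and $\psi$ are
corepresentations, and by \eqref{inv} the matrices $P=\pi\,\chi^\tr$ and
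$Q=\psi^\tr$ are invertible over $\cH$.

\smallskip
{\em The calculus.} For $a\in\cX$ let $T(a)$ be the matrix with entries
$T(a)_{kl}=a_{(1)}\,r(\psi^l_k\ox\nu(a_{(2)}))$. By \eqref{mult} we have
$T(a\,c)=T(a)\,T(c)$ and $T(1)=1$. Hence the space $\cH^M=\cH\ox\dC^M$ of
rows $v=(v^1,\,\dots,\,v^M)$ is an $\cX$-bimodule under left multiplication
and $v\cdot a=v\,T(a)$. Define
\[
\omega=(\e(b^1),\,\dots,\,\e(b^M)),\quad\;
\de a=\omega\cdot a-a\,\omega,\quad\;
\Gamma=\Lin\{a\,\de c\;|\;a,\,c\in\cX\}.
\]
A commutator obeys the Leibniz rule, so $\Gamma$ is a subbimodule and
$(\Gamma,\,\de)$ is a calculus. From $\e(b^k)\,\psi^l_k=b^l$ we get
\begin{equation}
\label{entries}
(\omega\cdot a)^l=a_{(1)}\,r(b^l\ox\nu(a_{(2)})),\qquad
(\de a)^l=a_{(1)}\,\chi^l(a_{(2)}).
\end{equation}
Thus
$\Delta((a\,\de c)^l)=a_{(1)}\,c_{(1)}\ox a_{(2)}\,c_{(2)}\,\chi^l(c_{(3)})$.
In other words, \eqref{cov} is the restriction of $\Delta\ox\id$ to $\Gamma$,
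and the calculus is covariant.

\smallskip
{\em The basis.} By \eqref{entries}, $\de e^i$ is the $i$-th row of $P$.
Every $v\in\cH^M$ is therefore of the form $v_i\,\de e^i$ with unique
$v_i\in\cH$, namely the entries
\[
v_i=v^k\,(\chi^{-1})_{jk}\,S(\pi^j_i)
\]
of $v\,P^{-1}$. For $v=\de a$ and $v=\omega$ these are the $\p_i(a)$ and
$\omega_i$ of the theorem. We only have to see that they lie in $\cX$.

Put $c=\nu(a)$, so that $c_{(1)}\ox c_{(2)}=a_{(1)}\ox\nu(a_{(2)})$. By
\eqref{entries}, and by \eqref{comm} with $g=b^j$, $h=c$, the $j$-th entry of
$(\omega\cdot a)\,Q$ is
\begin{equation}
\label{key}
c_{(1)}\,\psi^j_l\,r(b^l\ox c_{(2)})
=r(\psi^j_l\ox c_{(1)})\,b^l\,c_{(2)}\in\cX.
\end{equation}
So the entries of $\omega\,Q$ (take $a=1$) and of every $(\de a)\,Q$ lie in
$\cX$. In particular those of $P\,Q$ do, and by \eqref{prop} so do those of
$(P\,Q)^{-1}$. Consequently
\[
v\,P^{-1}=(v\,Q)\,(P\,Q)^{-1}\in\cX^M
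\qquad\mbox{for $v=\de a$ and for $v=\omega$.}
\]
Hence the $\de e^i$ are a basis of $\Gamma$ over $\cX$, and
$\omega\in\Gamma$.

\smallskip
{\em Uniqueness.} If $(\Gamma',\,\de')$ is a second calculus as in the
theorem, the left module isomorphism $\de e^i\mapsto\de' e^i$ sends
$\de a=\p_i(a)\,\de e^i$ to $\de' a$. It is right linear because
$\de a\cdot c=\de(a\,c)-a\,\de c$ in both calculi.
\end{proof}

\begin{proof}[Remark]
The ingredients are known. The identity \eqref{key} and the use of
\eqref{prop} for $P\,Q$ are Hermisson's; $P\,Q$ is the matrix $(x^{ij})$ of
\cite{Her}. The bimodule structure of $\cH^M$ has the shape familiar from
left-covariant bimodules over $\cH$ (cf.~\cite{Wo}), and differentiation by a
commutator with an invariant form is as in \cite{J,Wo}. Calculi on $\cX$
attached to right ideals are realized in free $\cH$-modules, with coaction
$\Delta\ox\id$, in the Remark after \cite{Her} Thm.~1 and in \cite{Her2}
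Thm.~1. The closest precedent is Schm\"udgen's treatment of algebras
generated by one row of a corepresentation (\cite{Schm} Prop.~2), where the
differential is a commutator with an invariant form of a calculus on $\cH$.
Our contribution is the observation that in such a realization \eqref{key}
delivers all of Theorem \ref{thm} at once, innerness included.
\end{proof}

Let us compare the three proofs. Each of them needs \eqref{mult},
\eqref{inv}, the identity \eqref{key} and the inversion of $P\,Q$. The first
proof of \cite{Her} needs in addition Theorem 1 of that paper, which builds
$\Gamma$ as a quotient of $\cX\ox\cX$ and shows that the right action is
well-defined by deriving a twisted product rule for the $\p_i$. It then has
to calculate the operators $\p^{\,j}_i$ in
$\de e^j\cdot a=\p^{\,j}_i(a)\,\de e^i$ and to verify
$\p_i(a)=\omega_j\,\p^{\,j}_i(a)-a\,\omega_i$. None of this occurs above.

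The second proof, whose construction is restated for comodule algebras in
\cite{Her2} Sect.~4, starts from free generators $\gamma_j$. In our
realization they are the rows of $Q^{-1}$. They are not invariant in general,
so one has to prescribe a coaction
$\gamma_i\mapsto S^{-1}(\psi^j_i)\ox\gamma_j$, prove it compatible with the
right action by a further commutation relation, this time for
$S^{-1}(\psi^j_i)$, and check that $b^i\,\gamma_i$ is invariant. These
verifications, which \cite{Her} leaves to the reader, are replaced above by
the single line after \eqref{entries}. That line uses no property of $r$.

\subsubsection*{Example: The $q$-derivative}

The definition of $(\Gamma,\,\de)$ and its covariance do not depend on
\eqref{prop}, which makes it easy to see what this hypothesis is for. Let
$\cH=\dC[t,\,t^{-1}]$ with $\Delta(t)=t\ox t$ and $r(t^m\ox t^n)=q^{mn}$,
$q\neq 0,\,\pm1$. Take $\cX=\dC[t]$, which violates \eqref{prop}, and $M=1$,
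$b^1=t$, $\nu=\id$. Then
\[
\omega=1,\qquad \de(t^n)=(q^n-1)\,t^n,\qquad \Gamma=t\,\dC[t]\subset\cH.
\]
For $e^1=t$ the form $\de e^1$ is a basis and $\p_1$ is the usual
$q$-derivative, but $\omega\notin\Gamma$. For $e^1=t^2$ the matrix $\chi$ is
still invertible, but $\p_1(t)=(q+1)^{-1}\,t^{-1}\notin\cX$. Without
\eqref{prop}, therefore, either assertion of Theorem \ref{thm} can fail.

\end{document}
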